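\documentclass[twocolumn,amsmath,amssymb,aps]{revtex4}
\usepackage{bm}
\newcommand{\Da}{\mathrm{Da}}
\newcommand{\Pe}{\mathrm{Pe}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{pf}{\par\noindent\emph{Proof.}\ }{\hfill$\square$\par\medskip}

\begin{document}

\title{Hotspots and a hidden island for a chaotically mixed bistable reaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A bistable reaction stirred by the sine flow has been seen in simulations, at flow period $T=1.6$, to settle into a persistent ``hotspot'', whose mass was conjectured to scale as $\Pe^{-1/2}$ at large P\'eclet number. We prove that such states exist, and we trace them to a subcritical period-doubling of the flow at $T_*\approx1.596$. For $T$ slightly below $T_*$ and slow reaction, there is an exponentially stable, time-periodic hotspot for every sufficiently large $\Pe$. Its mass obeys the conjectured law, with profile and prefactor given by a family of lamellar models. At $T=1.6$, however, the conjecture is false. This flow, usually regarded as globally chaotic, has a small regular island, on which the reaction survives at every Damk\"ohler number.
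\end{abstract}

\maketitle

\section{Introduction}

Whether a reaction survives being stirred is a basic question in combustion, chemical engineering and plankton ecology~\cite{Tel}. For bistable kinetics in a closed chaotic flow, the usual answer is that a localized disturbance either dies out or takes over the fluid~\cite{Neufeld}. Cox~\cite{Cox} found a third outcome numerically: a short filament, or hotspot, that stays attached to a period-6 orbit. He conjectured that it persists as the P\'eclet number increases, with mass proportional to $\Pe^{-1/2}$. He left open why this orbit is selected, and noted that his one-dimensional model cannot decide whether the filament stays localized.

Analysis of such filaments has relied on lamellar models~\cite{Ranz}. With a constant stretching rate, the bistable model has been studied by Neufeld et al.~\cite{Neufeld}, Menon and Gottwald~\cite{Menon}, and Cox and Gottwald~\cite{CG}. Giving each element of a material line its own stretching history is the basis of the numerical strip methods of Meunier and Villermaux~\cite{MV} and Bandopadhyay et al.~\cite{Bando}, and we borrow that idea. Rigorous work has dealt with quenching by strong flows, and with its failure inside the cells of a steady flow~\cite{FKR,CKRZ}. Survival in vortex cores has also been observed experimentally~\cite{NK}. We know of no earlier proof that hotspots exist.

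We consider the model of Ref.~\onlinecite{Cox} on the unit torus,
\begin{gather}
A_t+{\bm u}\cdot\nabla A=\epsilon^2\nabla^2A+\Da\,f(A),\label{pde}\\
f(A)=A(1-A)(A-\alpha),\qquad \epsilon=\Pe^{-1/2},\nonumber
\end{gather}
where $0<\alpha<1/2$ and $\Da>0$. The velocity is incompressible, periodic and piecewise continuous in time, and smooth in space with bounded derivatives. We write $\Phi_t$ for its flow map, $\langle A\rangle$ for the spatial mean and $\|\cdot\|$ for the supremum norm.

We shall give a criterion for any hyperbolic periodic orbit to carry a stable hotspot: the lamellar model must sustain a stable filament on the orbit, and must extinguish it on every other trajectory of the unstable manifold. We verify the criterion for the sine flow on one side of a bifurcation. On the other side, where the simulations of Ref.~\onlinecite{Cox} lie, we show that the conjectured scaling fails. No simulations are used, and the few decimal values below are evaluations of elementary functions.

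\section{The sine flow}

The sine flow of period $T$ has ${\bm u}=(\sin2\pi y,0)$ in the first half of each period and ${\bm u}=(0,\sin2\pi x)$ in the second. The simulations of Ref.~\onlinecite{Cox} use $T=1.6$, $\alpha=1/4$ and
\begin{equation}
A({\bm x},0)=\exp\left[-100\pi\,|{\bm x}-(\tfrac14,\tfrac14)|^2/Q\right],\label{ic}
\end{equation}
mostly with $Q=1$. Put $K=\pi T$, and for $T>3/2$ define $\delta\in(0,\pi/2)$, $a$ and $b$ by
\begin{equation}
b=K\cos\delta=\tfrac32\pi+\delta,\qquad a=K\sin\delta .\label{ab}
\end{equation}
Both $K$ and $a=b\tan\delta$ increase with $\delta$. Let $T_*$ be the period at which $a=1$. Since $a<1$ at $\delta=0.2$ and $a>1$ at $\delta=0.201$, we have $1.5954<T_*<1.5962$.

\subsection{Results}

\begin{theorem}\label{thm:hot}
There is an absolute constant $c_0>0$ with the following property. Let $0<\alpha<1/2$ and $0<\Da\le c_0\alpha^2$. There is $T_1<T_*$ such that, for each $T\in(T_1,T_*)$ and all sufficiently large $\Pe$, Eq.~(\ref{pde}) has an exponentially stable hotspot $H$ of period $6T$. It is concentrated on the unstable manifold of a period-6 orbit, and
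\[
\Pe^{1/2}\langle H\rangle(t)\to M(t)\in(0,\infty)\quad\text{as }\Pe\to\infty .
\]
\end{theorem}

The precise stability statement, the limiting profile and the function $M$ are given in Theorem~\ref{thm:crit}.

\begin{theorem}\label{thm:isl}
Let $T_*<T\le1.6$ and $\alpha=1/4$. There is $c_1>0$, depending only on $T$, such that for every $\Da>0$, every $Q\ge1/2$ and all sufficiently large $\Pe$, the solution of (\ref{pde}), (\ref{ic}) satisfies
\[
\liminf_{t\to\infty}\langle A\rangle\ge c_1 .
\]
\end{theorem}

Theorem~\ref{thm:isl} covers the flow, kinetics and initial state for which the $\Pe^{-1/2}$ law was conjectured. The rest of this section establishes the facts about the flow that are needed for the two proofs.

\subsection{The period-6 orbit}

Let $(z_{2m-1},z_{2m})$ be $2\pi$ times the position of a particle at time $mT$. Then
\[
z_{n+1}=z_{n-1}+K\sin z_n\pmod{2\pi}.
\]
With $\theta=\pi/2+\delta$, Eq.~(\ref{ab}) gives $K\sin\theta=\theta+\pi$, and so there is a solution
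\begin{equation}
z_{-1},\dots,z_4=0,\ \theta,\ \theta+\pi,\ \pi,\ \theta+\pi,\ -\theta,\label{orb}
\end{equation}
continued by $z_{n+6}=-z_n$. This orbit has period $6T$. Let $w_n$ be the deviation from it, and set
\[
g(w)=K[\sin(\theta+w)-\sin\theta]=b(\cos w-1)-a\sin w .
\]
Define the area-preserving map $\cR(p,q)=(p',q')$ by
\begin{equation}
r=p+g(q),\quad p'=g(r)-q,\quad q'=r+K\sin p'.\label{R}
\end{equation}
If $(w_{-1},w_0)=(p,q)$, substitution gives $w_1=r$, $(w_2,w_3)=(-p',q')$ and $(w_5,w_6)=-\cR^2(p,q)$. Hence $\Phi_{3T}$ is $\cR^2$ followed by a point reflection, and $\Phi_{6T}$ is $\cR^4$. At the origin,
\begin{gather}
D\cR=\begin{pmatrix}-a&a^2-1\\ 1-Ka&K(a^2-1)-a\end{pmatrix},\nonumber\\
\operatorname{tr}D\cR+2=(a-1)[K(a+1)-2].\label{tr}
\end{gather}
Thus the orbit is hyperbolic for $T$ slightly below $T_*$, and elliptic slightly above.

Each 2-cycle of $g$ gives a 2-cycle of $\cR$ with $p=0$. At $a=1$ we have
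\[
g(g(w))=w-(\tfrac12b^2+\tfrac13)w^3+O(w^4).
\]
So 2-cycles bifurcate into $T>T_*$, with $q^2$ asymptotically proportional to $T-T_*$.

The unstable orbit located in Ref.~\onlinecite{Cox} is such a 2-cycle. At $T=1.6$ we have $\delta\approx0.2069$, so (\ref{orb}) passes through $(0,0.2829)$. Cox's point $(0,0.2935)$ has $q\approx0.0664$, for which $g(q)\approx-0.0794$ and $g(g(q))\approx0.0664$. (The next abscissa is $0.7703$; the printed value $0.7032$ appears to be a misprint.) This identification is not used in the proofs.

\subsection{The island}

We use Moser's theorem in the following form~\cite{SM}. Suppose that a real-analytic area-preserving map has a fixed point with multipliers $e^{\pm i\omega}$, that $e^{ij\omega}\ne1$ for $1\le j\le4$, and that the first Birkhoff coefficient is nonzero. Then the point is surrounded by arbitrarily small analytic invariant curves, on each of which the map is analytically conjugate to a rotation.

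\begin{lemma}\label{lem:kam}
For $T_*<T\le1.6$, the origin is a fixed point of $\cR$ satisfying these hypotheses.
\end{lemma}

\begin{pf}
In this range $5.01<K<5.0266$. Since $\delta=0.208$ gives $K>5.028$, we have $\delta<0.208$, and so $1<a<1.0385$. By (\ref{tr}), $-1<\cos\omega<-0.84$. We may therefore take $147^\circ<\omega<180^\circ$, and there is no resonance of order at most four.

Put $k=1/K<0.2$ and $d=a-k\in(0,0.85)$. Eliminating $p_n=\arcsin k\Delta_n$, where $\Delta_n=q_n-r_{n-1}$, from (\ref{R}) gives, to third order,
\begin{align*}
dq_n+r_n+kr_{n-1}+\tfrac b2q_n^2-\tfrac a6q_n^3-\tfrac{k^3}6\Delta_n^3&=0,\\
dr_n+q_n+kq_{n+1}+\tfrac b2r_n^2-\tfrac a6r_n^3+\tfrac{k^3}6\Delta_{n+1}^3&=0 .
\end{align*}
The linear part acts on the harmonic $e^{ijn\omega}$ by
\[
L_j=\begin{pmatrix}d&\bar J_j\\ J_j&d\end{pmatrix},\qquad J_j=1+ke^{ij\omega}.
\]
By (\ref{tr}), $J_1=de^{i\chi}$ for a real $\chi$, and the Hermitian matrix $L_1$ has the null vector $v=(1,-e^{i\chi})$.

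Suppose that the Birkhoff coefficient vanishes. The normal form then supplies an expansion
\begin{align*}
(q_n,r_n)={}&\varrho\,(ve^{in\omega}+{\rm c.c.})\\
&+\varrho^2[v_0+(v_2e^{2in\omega}+{\rm c.c.})]+O(\varrho^3)
\end{align*}
that solves the equations through order $\varrho^3$ with no shift in frequency. At order $\varrho^2$,
\[
v_0=-\frac{b}{a+1}(1,1),\quad v_2=-\frac b2L_2^{-1}\hat v,\quad \hat v=(1,e^{2i\chi}).
\]
At order $\varrho^3$, projection of the first harmonic onto $v$ gives
\begin{equation}
-\frac{2b^2}{a+1}-\frac{b^2}2\hat v^*L_2^{-1}\hat v-a-\frac{k^3}2\left|1+e^{i(\chi-\omega)}\right|^4=0,\label{tw}
\end{equation}
where
\[
\hat v^*L_2^{-1}\hat v=2\,\frac{\operatorname{Re}(J_2e^{-2i\chi})-d}{|J_2|^2-d^2}.
\]
Now $0<\chi\le\arcsin k<11.6^\circ$, so $2\omega-2\chi$ lies between $270^\circ$ and $360^\circ$. Hence
\begin{align*}
|J_2|\ge\operatorname{Re}(J_2e^{-2i\chi})&=\cos2\chi+k\cos(2\omega-2\chi)\\
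&>0.92>d .
\end{align*}
All four terms of (\ref{tw}) are thus nonpositive, and the first is negative. This is a contradiction.
\end{pf}

\subsection{The unstable manifold}

As $T\uparrow T_*$ the stretching rate on the orbit (\ref{orb}) tends to zero. The next lemma says that every other trajectory on its unstable manifold still undergoes a burst of stretching, of a strength that does not degenerate.

\begin{lemma}\label{lem:burst}
There is a constant $C$ such that the following holds for all $T<T_*$ close to $T_*$. Take any trajectory on the unstable manifold of (\ref{orb}), other than the orbit itself, and let $\rho(t)$ be the length of an advected tangent vector to the manifold. Then, for some time $t_1$,
\begin{equation}
\int_{-\infty}^{t_1}\sup_{t'\le t}\rho(t')\,dt\le C\rho(t_1).\label{burst}
\end{equation}
\end{lemma}

\begin{pf}
The multipliers of $\cR$ are near $-1$, so its quadratic terms are nonresonant. We remove them by a near-identity change of variables depending smoothly on $T$. Let $X$ be the new $q$ coordinate and let $Y=X-X\circ\cR^{-2}$. Since $1-Ka\ne0$, $(X,Y)$ are coordinates on a neighborhood of the origin that is independent of $T$. In them $\cR^2$ becomes
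\begin{gather*}
Y_+=Y+\cN(X,Y),\qquad X_+=X+Y_+,\\
\cN=\sigma X+\cN_3(X,Y)+O(|X|^4+|Y|^4).
\end{gather*}
Here $\cN_3$ is a homogeneous cubic, and $\sigma=(\operatorname{tr}D\cR)^2-4$ has a simple zero at $T_*$ and is positive below it. Let $c=\cN_3(1,0)$. The 2-cycles found above for $T>T_*$ satisfy $Y=0$ and $\sigma+cX^2+O(X^3)=0$, with $X^2$ asymptotically proportional to $T-T_*$. Therefore $c>0$ at $T_*$.

Choose $\iota>0$ small, then $X_0>0$ small, and then $\sigma>0$ small. For $0\le X\le X_0$, $0\le Y\le\iota X$ and $0\le m\le\iota$, we then have
\begin{gather*}
\cN\ge\tfrac12cX^3,\quad \cN_X\ge0,\quad \cN_X+\iota|\cN_Y|\le\iota^2,\\
\cN_{XX}+2m\cN_{XY}+m^2\cN_{YY}\ge0 .
\end{gather*}
Consider graphs $Y=\phi(X)$ over $[0,X_0]$ with $\phi(0)=0$, $0\le\phi'\le\iota$ and $\phi''\ge0$. The function $\psi=\phi+\cN(X,\phi)$ satisfies $0\le\psi'\le\iota+\iota^2$ and $\psi''\ge0$. The image of the graph has slope $\psi'/(1+\psi')\le\iota$ and second derivative $\psi''/(1+\psi')^3\ge0$. So it contains a graph of the same class.

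Start from $\phi=0$, which is transverse to the stable direction. By the inclination lemma~\cite{PdM}, the iterates converge to one branch of the unstable manifold. This branch is therefore a convex graph over $[0,X_0]$, with slope at most $\iota$ and $\phi(X)\ge\frac12c(1-\iota)^3X^3$.

On this graph $\cR^{-2}$ acts as $\Psi(X)=X-\phi(X)$, which is increasing and concave. So is each iterate $\Psi^j$. Put $X_j=\Psi^j(X_0)$. For $X\in[X_1,X_0]$, concavity gives
\[
\sum_{j\ge0}(\Psi^j)'(X)\le\sum_{j\ge0}\frac{X_{j+1}-X_{j+2}}{X_1-X_2}\le\frac{X_0}{\phi(X_1)},
\]
and the right-hand side is bounded uniformly in $T$. The terms on the left are nonincreasing in $j$.

Every nontrivial orbit on the branch visits $[X_1,X_0]$. Let $t_1$ be the corresponding time. Then $\rho(t)/\rho(t_1)$ is comparable to $(\Psi^j)'(X)$ for $t_1-3T(j+1)\le t\le t_1-3Tj$, with uniform constants, and (\ref{burst}) follows. The substitution $(X,Y)\to(-X,-Y)$ preserves the form of the map and deals with the other branch.
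\end{pf}

\section{Lamellar model}

In a material coordinate $\zeta$ across a line element of length $\rho(t)$, the lamellar model is
\begin{equation}
B_t=\rho(t)^2B_{\zeta\zeta}+\Da\,f(B),\qquad\zeta\in\mathbb R .\label{lam}
\end{equation}
For $\rho=e^{\lambda t}$, the substitution $\xi=e^{-\lambda t}\zeta$ gives the constant-strain model of Refs.~\onlinecite{Neufeld,Menon,CG,Cox}. We shall use the comparison principle and the standard interior and Harnack estimates for parabolic equations~\cite{Lieb}. Note that $f'\le1$, and that $f(B)\le B$ for $B\ge0$.

\subsection{Reduction from two dimensions}

Write ${\bm e}\wedge{\bm z}=e_1z_2-e_2z_1$ and ${\bm e}^\perp=(-e_2,e_1)$.

\begin{lemma}\label{lem:loc}
Let $\epsilon_j\to0$ and ${\bm x}_j\to{\bm x}$. Let $0\le A_j\le1$ solve (\ref{pde}) with $\epsilon=\epsilon_j$, and suppose that $A_j({\bm x}_j+\epsilon_j{\bm z},0)\to B^0({\bm z})$ almost everywhere. Then $A_j(\Phi_t({\bm x}_j+\epsilon_j{\bm z}),t)$ converges, locally uniformly in ${\bm z}$ and $t>0$, to the bounded solution with initial value $B^0$ of
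\[
B_t=\nabla\cdot(G\nabla B)+\Da\,f(B),\quad G=(D\Phi_t^{\sf T}D\Phi_t)^{-1}({\bm x}).
\]
The solutions of the linearized equations with initial value $1$ converge in the same way. If $B^0$ depends only on $\zeta={\bm e}\wedge{\bm z}$, the limit solves (\ref{lam}) with $\rho=|D\Phi_t({\bm x}){\bm e}|$.
\end{lemma}

\begin{pf}
Since $\Phi_t$ preserves area, the rescaled functions satisfy the stated equation exactly, with $G$ evaluated at ${\bm x}_j+\epsilon_j{\bm z}$. These equations are uniformly parabolic on bounded time intervals, so interior H\"older estimates give compactness. Every limit is a bounded weak solution of the limiting problem, and is therefore unique. The same argument applies to the linearization. Finally, $\det D\Phi_t=1$ implies ${\bm e}^\perp\cdot G{\bm e}^\perp=|D\Phi_t{\bm e}|^2$.
\end{pf}

We also need to know that fronts advance under any bounded stretching history. The proof uses a lowered and shifted subsolution, in the manner of Fife and McLeod~\cite{FM}.

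\begin{lemma}\label{lem:front}
There is $h\in(\alpha,1)$, depending only on $\alpha$, such that $f'<0$ on $[h,1]$ and the following holds. Given $\Da$ and $0<\kappa_-\le\kappa_+$, there is $t_a$ such that, whenever $\kappa_-\le\rho^2\le\kappa_+$:

(i) the solution of (\ref{lam}) with initial value $h{\bf 1}_{\zeta>0}$ satisfies $B\ge(1+h)/2$ for $\zeta\ge-1$ and $t\ge t_a$;

(ii) for any $t_b>t_a$ and all $W$ large enough, independently of $\rho$, the solution with initial value $h{\bf 1}_{|\zeta|\le W}$ satisfies $B\ge h$ for $|\zeta|\le W+1$ and $t_a\le t\le t_b$.
\end{lemma}

\begin{pf}
Let $f_0(v)=v(1-v)(v-\frac12)$. Then
\[
f(v-\eta)-f_0(v)=(\tfrac12-\alpha)v(1-v)-\eta f'(v)+O(\eta^2).
\]
Since $f'(0)$ and $f'(1)$ are negative, this is at least some $\nu_0>0$ on $[0,1]$ when $\eta$ is small. Fix such an $\eta$, with $1-2\eta>\alpha$ and $f'<0$ on $[1-\eta,1]$, and put $h=1-\eta$.

Let $v$ solve (\ref{lam}) with $f_0$ in place of $f$, starting from $v^0=(1+e^{-m\zeta})^{-1}$, where $m^2=\Da/2\kappa_+$. By symmetry $v(0,t)=1/2$. On $\zeta>0$,
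\[
\rho^2v^0_{\zeta\zeta}+\Da\,f_0(v^0)=(\Da-2\rho^2m^2)f_0(v^0)\ge0,
\]
so $v\ge v^0$ there. Also $\|v_\zeta\|$ is bounded, uniformly in $t$ and $\rho$.

Choose $c>0$ with $c\|v_\zeta\|\le\Da\,\nu_0$, and $\zeta_0$ with $v^0(\zeta_0)=1-\eta$. Then $v(\zeta-\zeta_0+ct,t)-\eta$ is a subsolution of (\ref{lam}) that starts below $h{\bf 1}_{\zeta>0}$. Hence $B\ge1-2\eta$ for $\zeta\ge2\zeta_0-ct$.

The difference of two solutions is at most $e^{\Da\,t}$ times the heat evolution of the modulus of their initial difference. Over a fixed time, a change in the data at a large distance therefore has uniformly small effect. The homogeneous solution starting at $1-2\eta$ tends to $1$, and (i) follows. The same estimate, applied at each end of the interval, gives (ii) from (i).
\end{pf}

\subsection{Survival on the island}

We now prove Theorem~\ref{thm:isl}. The orbit (\ref{orb}) contains the point
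\[
\frac{(z_9,z_{10})}{2\pi}=\left(\frac14-\frac\delta{2\pi},\ \frac14+\frac\delta{2\pi}\right).
\]
At this point (\ref{ic}) equals $\exp(-50\delta^2/\pi Q)$. Since $\delta<0.208$, we have $50\delta^2/\pi<0.689<\log2$. So the initial value exceeds $1/4$ for all $Q\ge1/2$.

By Lemma~\ref{lem:kam}, the point lies in a closed disc $\Omega$, invariant under $\Phi_{6T}$, on which $A({\bm x},0)>\alpha$ for all these $Q$. Moreover $\Phi_{6T}$ is analytically conjugate to a rotation on $\partial\Omega$. Hence there are constants with $0<\kappa_-\le|D\Phi_t{\bm e}|^2\le\kappa_+$ for all $t\ge0$ and all unit tangents ${\bm e}$ to $\partial\Omega$.

The initial state is continuous near $\Omega$, so its limits in Lemma~\ref{lem:loc} are constants, uniformly above $\alpha$. It follows that, for small $\epsilon$, $A\ge h$ on $\Omega$ at some multiple of $6T$.

Fix a multiple $t_2\ge t_a$ of $6T$. We claim that, for small $\epsilon$, the solution starting from $h{\bf 1}_\Omega$ is at least $h$ on $\Phi_t\Omega$ for $t_2\le t\le2t_2$. If not, apply Lemma~\ref{lem:loc} at points ${\bm x}_j\in\Omega$ on whose trajectories the claim fails. Along a subsequence, the limiting initial value is either the constant $h$, or $h$ times the indicator of a closed half-plane that contains the origin and has its edge parallel to a tangent of $\partial\Omega$. In both cases Lemma~\ref{lem:front}(i) makes the limit at least $(1+h)/2$ at the origin, a contradiction.

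By iteration of the claim, $A\ge h$ on $\Phi_t\Omega$ for all large $t$. The theorem follows, with $c_1=h|\Omega|$.\hfill$\square$

\subsection{A criterion for hotspots}

In this subsection the flow is arbitrary. Let $\tau$ be a multiple of its period, and let $\Phi_\tau$ have a hyperbolic fixed point with multiplier $\mu=e^{\lambda\tau}>1$. Parametrize its unstable manifold by the injective immersion $\gamma$ for which $\Phi_\tau\gamma(s)=\gamma(\mu s)$ and $|\gamma'(0)|=1$. Put
\[
\Gamma(s,t)=\Phi_t\gamma(s),\qquad\rho(s,t)=|\Gamma_s(s,t)| .
\]
Each $s$ now has its own model (\ref{lam}). Since $\rho(s,t+\tau)=\mu\rho(\mu s,t)$, the natural period map $P_s$ takes $B(\zeta,0)$ to $B(\mu\zeta,\tau)$. It acts on the space $C_0(\mathbb R)$ of continuous functions vanishing at infinity. By Duhamel's formula, $P_s(B)$ and its derivative $DP_s(B)$ are jointly norm-continuous in $(s,B)$. Our first hypothesis is that the reaction survives on the orbit.

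\smallskip
\noindent{\bf(H1)} $P_0$ has a nonzero fixed point $B_0$, with $0\le B_0\le1$, at which $DP_0$ has spectral radius less than one.
\smallskip

Choose $N_0$ with $\|DP_0^{N_0}(B_0)\|\le1/4$. Any composition of $N_0$ maps $P_s$ with small $|s|$ is then a $\frac12$-contraction of a fixed small ball about $B_0$ into itself. Hence
\begin{equation}
B_s=\lim_{n\to\infty}P_{s/\mu}P_{s/\mu^2}\cdots P_{s/\mu^n}B_0\label{Bs}
\end{equation}
exists locally uniformly in $s$, is continuous in $s$, and satisfies $B_{\mu s}=P_sB_s$. Let $B(s,\zeta,t)$ be the solution of (\ref{lam}) with initial value $B_s$. The relation $B(s,\zeta,t+\tau)=B(\mu s,\zeta/\mu,t)$ extends it to all real $t$. Our second hypothesis is that the reaction dies on the other trajectories.

\smallskip
\noindent{\bf(H2)} For each $s\ne0$ there is a time $t$ at which $\|B(s,\cdot,t)\|<\alpha$.
\smallskip

Once below $\alpha$, a solution decays to zero. Compactness of the set $1\le|s|\le\mu$ therefore shows that
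\[
\eta_S=\sup_{|s|\ge S}\|B_s\|\to0\quad\text{as }S\to\infty .
\]
Define the filament $U^S({\bm x},t)$ to equal $B(s,\zeta,t)$ at
\begin{equation}
{\bm x}=\Gamma+\epsilon\zeta\,\Gamma_s^\perp/\rho^2,\quad|s|\le S,\quad|\zeta|\le\epsilon^{-1/2},\label{tube}
\end{equation}
and to vanish elsewhere. Compact arcs of $\gamma$ are embedded, so for bounded $t$ and small $\epsilon$ these are coordinates. Their area element is $\epsilon[1+O(\epsilon\zeta)]\,ds\,d\zeta$.

\begin{theorem}\label{thm:crit}
Assume (H1) and (H2). For all small $\epsilon$, Eq.~(\ref{pde}) has a $\tau$-periodic solution $H$, with $0\le H\le1$ and the following properties.

(a) There are $r_0,\nu,C>0$, independent of $\epsilon$, such that every solution with $\|A-H\|\le r_0$ at $t=0$ satisfies $\|A-H\|\le Ce^{-\nu t}\|A-H\|_{t=0}$.

(b) The profile is lamellar:
\[
\lim_{S\to\infty}\limsup_{\epsilon\to0}\sup_{0\le t\le\tau}\|H-U^S\|=0 .
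\]

(c) Uniformly in $t$, as $\epsilon\to0$,
\[
\epsilon^{-1}\langle H\rangle\to M(t)=\iint_{\mathbb R^2}B(s,\zeta,t)\,ds\,d\zeta\in(0,\infty).
\]
\end{theorem}

\begin{pf}
\emph{Contraction in the model.} Consider the product of the operators $DP_{s_n}(B_{s_n})$ along $s_n=\mu^ns$. While $|s_n|$ is small, each block of $N_0$ factors has norm at most $1/2$. When $|s_n|$ is large, $f'(B)\le-\alpha/2$, and each factor has norm at most $e^{-\alpha\Da\,\tau/2}$. The remaining factors are bounded in number and in norm, uniformly in $s$. We can thus fix $N$ so that every product of $N$ consecutive factors has norm at most $1/4$, and also $e^{-\alpha\Da\,N\tau/2}\le1/4$. By positivity, the norm of such a product is the supremum of the linearized solution with initial value $1$.

\emph{Transfer to two dimensions.} Take $S$ so large that $f'\le-\alpha/2$ on $[0,\eta_S]$. Let $\Pi$ be the time-$\tau$ map of (\ref{pde}) on $L^\infty$. Write $U=U^S(\cdot,0)$, and let $A$ be the solution starting from $U$. We claim that, as $\epsilon\to0$,
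\begin{align}
\sup_{\tau\le t\le(N+1)\tau}\|A-U^S\|&\le\eta_S+o(1),\label{e1}\\
\|D\Pi^N(U)\|&\le\tfrac14+o(1).\label{e2}
\end{align}
The norm in (\ref{e2}) is again the supremum of a linearized solution with initial value $1$. So it suffices to check both bounds along the trajectories of an arbitrary sequence of points ${\bm x}_j$, with $\epsilon_j\to0$. We apply Lemma~\ref{lem:loc}. After passing to a subsequence there are three cases.

First, the distance from ${\bm x}_j$ to $\gamma([-S,S])$, divided by $\epsilon_j$, may tend to infinity. Then the limiting initial value is zero. Also $U^S(\Phi_t{\bm x}_j,t)\to0$, because $\Phi_t$ is bi-Lipschitz and $B$ vanishes at infinity uniformly on compact sets of $(s,t)$. The limiting linearized solution is $e^{-\alpha\Da\,t}$.

Otherwise ${\bm x}_j=\gamma(s_j)+\epsilon_j{\bm z}_j$, with $s_j\to s\in[-S,S]$ and ${\bm z}_j\to{\bm z}$. In the second case $|s|<S$. Then $A$ and $U^S$ both converge along the trajectory to $B(s,\gamma'(s)\wedge{\bm z},t)$, since $D\Phi_t$ preserves $\wedge$. The limiting linearization is that of the model, to which our choice of $N$ applies.

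In the third case $|s|=S$. The limiting solution and all limits of $U^S$ lie in $[0,\eta_S]$, and the limiting linearized solution is at most $e^{-\alpha\Da\,t/2}$. This proves (\ref{e1}) and (\ref{e2}).

\emph{The periodic solution.} We have $U^S(\cdot,t+\tau)=U^{\mu S}(\cdot,t)+o(1)$, and $\|U^{S'}-U^S\|\le\eta_S$ for $S'>S$ and small $\epsilon$. Hence (\ref{e1}) gives $\|\Pi^nU-U\|\le2\eta_S+o(1)$ for $1\le n\le N$.

By the maximum principle, the first and second derivatives of $\Pi$ are bounded on the invariant set $-1\le A\le2$, independently of $\epsilon$. By (\ref{e2}), $\Pi^N$ therefore has Lipschitz constant $1/2$ on a ball about $U$ whose radius is independent of $S$ and $\epsilon$. For large $S$ and small $\epsilon$ it maps this ball into itself, and its unique fixed point there satisfies
\[
\|H-U\|\le4\eta_S+o(1).
\]
By uniqueness, $H$ is unchanged when $S$ is increased. The function $\Pi H$ is also fixed by $\Pi^N$, and lies within $O(\eta_S)+o(1)$ of $U$, so $\Pi H=H$. As the limit of $\Pi^{nN}U$, $H$ takes values in $[0,1]$. Contraction gives (a). The bound (\ref{e1}) on $\tau\le t\le2\tau$, together with periodicity, gives (b).

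\emph{The mass.} Write $f(A)=-\alpha A+F(A)$, so that $0\le F(A)=A^2(1+\alpha-A)\le2A^2$ on $[0,1]$. The periodic function $m=\epsilon^{-1}\langle H\rangle$ satisfies
\begin{equation}
\dot m+\alpha\Da\,m=\Da\,\epsilon^{-1}\langle F(H)\rangle .\label{mass}
\end{equation}
Given $\eta>0$, part (b) provides arbitrarily large boxes $\mathcal B$ in the coordinates $(s,\zeta)$ outside which $H\le\eta$, for $0\le t\le\tau$ and small $\epsilon$. Therefore
\[
\epsilon^{-1}\langle F(H)\rangle=\iint_{\mathcal B}F(B)\,ds\,d\zeta+o(1)+E,
\]
with $0\le E\le2\eta m$. Taking $\eta=\alpha/4$ in (\ref{mass}) shows that $m$ is bounded as $\epsilon\to0$. By (b) and Fatou's lemma, $M$ is bounded too.

The function $M$ is positive and periodic. Integration of (\ref{lam}) shows that it satisfies (\ref{mass}) with right-hand side $\Da\iint F(B)$. Thus $m-M$ is a periodic solution of a stable linear equation with forcing $O(\eta)+o(1)$. Since $\eta$ is arbitrary, (c) follows.
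\end{pf}

Hypothesis (H2) cannot be dropped. Suppose that periodic solutions have the limiting profile $B_s$ for small $|s|$, and that (H2) fails at some $s$. By Lemma~\ref{lem:loc}, they take values at least $\alpha-o(1)$ within $O(\epsilon)$ of each point $\gamma(\mu^ns)$. No compact arc of the manifold contains all these points, so the limiting filament has infinite length. This is the obstruction to localization that a constant-strain model cannot detect.

\subsection{Hotspots in the sine flow}

To prove Theorem~\ref{thm:hot}, we verify (H1) and (H2) for the orbit (\ref{orb}), with $\tau=6T$. Fix $\alpha$ and $\Da\le1$. By (\ref{tr}), $\lambda\downarrow0$ as $T\uparrow T_*$.

\emph{Existence of $B_0$.} At $s=0$, put $\xi=e^{-\lambda t}\zeta$ and $\kappa=e^{-2\lambda t}\rho^2$. Then (\ref{lam}) becomes
\begin{equation}
B_t=\kappa(t)B_{\xi\xi}+\lambda\xi B_\xi+\Da\,f(B),\label{flo}
\end{equation}
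whose period map is $P_0$. Here $\kappa$ is periodic and lies between positive constants $\kappa_\pm$ that are independent of $T$. The function
\[
\bar B=\min\{1,e^{Z_0-|\xi|}\},\qquad Z_0=(\kappa_++\Da)/\lambda,
\]
is a supersolution. So $P_0^n\bar B$ decreases to a fixed point $B_0\le\bar B$, which is even and nonincreasing in $|\xi|$.

Let $W=\lambda^{-1/2}$, which is less than $Z_0$ for small $\lambda$. We use Lemma~\ref{lem:front}(ii) with the bounds $\kappa_-$ and $2\kappa_+$, and with $t_b=2n\tau$, where $n$ is fixed and $n\tau\ge t_a$. For small $\lambda$ these bounds on $\rho^2$ hold up to time $t_b$, and $e^{\lambda t_b}W\le W+1$. Thus a solution of (\ref{flo}) that starts above $h{\bf 1}_{|\xi|\le W}$ is above it for $n\tau\le t\le2n\tau$, and by iteration for all later times. The periodic solution $B$ through $B_0$ therefore satisfies $B\ge h$ for $|\xi|\le W$. In this region $-\Da\,f'(B)\ge\nu_1$, for some $\nu_1>0$ independent of $\lambda$.

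\emph{Stability of $B_0$.} Let
\[
\cL=\partial_t-\kappa\partial_\xi^2-\lambda\xi\partial_\xi-\Da\,f'(B).
\]
The bounded periodic function $\Theta=-B_\xi$ satisfies $\cL\Theta=\lambda\Theta$. It vanishes at $\xi=0$ and is positive for $\xi>0$. We modify it into an even supersolution.

Take $\beta^2=\nu_1/2\kappa_+$. Since $\lambda W\to0$ and $\beta\xi\coth\beta\xi\le1+\beta\xi$, both $\sinh\beta\xi$ and $e^{-\beta\xi}$ are supersolutions of $\cL-\lambda$ on $[0,W]$ for small $\lambda$. Put
\[
\delta_1=\max_t\Theta(W,t)/\sinh\beta W .
\]
The zeroth-order coefficient of $\cL-\lambda$ is positive on $[0,W]$. The maximum principle for periodic functions then gives $\Theta\le\delta_1\sinh\beta\xi$ there, and so $\Theta_\xi(0,t)\le\beta\delta_1$. By Harnack's inequality and periodicity,
\begin{equation}
\Theta\ge C^{-1}\delta_1\sinh\beta W\quad\text{for }W-1\le\xi\le W,\label{har}
\end{equation}
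with $C$ independent of $\lambda$.

Let $\vartheta$ be a fixed smooth nonnegative cutoff, equal to $1$ on $(-\infty,-1]$ and to $0$ on $[0,\infty)$. On $\xi\ge0$ set
\[
V=\Theta+\delta_1e^{-\beta\xi}\vartheta(\xi-W)>0 .
\]
Then $V_\xi(0,t)\le0$. Also $\cL V\ge\lambda V$, except for an error $O(\delta_1)$ on $[W-1,W]$. By (\ref{har}) this error is less than $\lambda V/2$ for small $\lambda$, because $\lambda\sinh\beta W\to\infty$. So $\cL V\ge\lambda V/2$ everywhere.

Outside a compact set, $-\Da\,f'(B)\ge\alpha\Da/2\ge\lambda/4$. We can therefore add a small positive constant to $V$ and retain $\cL V\ge\lambda V/4$. The linearized solution with initial value $1$ is even, so it is bounded by a multiple of $e^{-\lambda t/4}V$. This proves (H1).

\emph{Extinction.} Fix $s\ne0$ and take $t_1$ from Lemma~\ref{lem:burst}. Rescale $\zeta$ and $\rho$ by a common factor so that $\rho(t_1)=1$. Below, $C$ denotes absolute constants. For $t\le t_1$ set
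\[
R(t)=\sup_{t'\le t}\rho(t')+(1+t_1-t)^{-2}.
\]
Then $R\ge\rho$, $R$ is nondecreasing, and $\int_{-\infty}^{t_1}R\le C$. With $Z(t)=2\sqrt\Da\int_{-\infty}^tR$, define
\[
\hat B=\min\left\{1,\ \exp\left[\sqrt\Da\,(Z-|\zeta|)/R\right]\right\}.
\]
Where $|\zeta|>Z$, we have
\[
\hat B_t\ge2\Da\,\hat B\ge\rho^2\hat B_{\zeta\zeta}+\Da\,f(\hat B),
\]
so $\hat B$ is a supersolution of (\ref{lam}).

The $n$th approximation in (\ref{Bs}) starts at $t=-n\tau$ from $B_0(c\mu^n\zeta)\le\bar B(c\mu^n\zeta)$, with $c>0$ independent of $n$. This profile narrows exponentially in $n$, whereas $R$ and $Z$ decay no faster than powers of $n$. For large $n$ it therefore lies below $\hat B$. Hence $B(s,\zeta,t)\le\hat B$ for all $t\le t_1$.

At $t_0=t_1-1/\Da$, monotonicity gives $R(t_0)\le C\,\Da$, and so
\[
\int B(s,\zeta,t_0)\,d\zeta\le2Z(t_0)+\frac{2R(t_0)}{\sqrt\Da}\le C\sqrt\Da .
\]
The velocity gradient is bounded, so $\int_{t_0}^{t_1}\rho^2\ge\int_{t_1-1}^{t_1}\rho^2\ge1/C$. Using $f(B)\le B$ and the heat kernel, we obtain
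\[
\|B(s,\cdot,t_1)\|\le\frac{e\int B(s,\zeta,t_0)\,d\zeta}{\left(4\pi\int_{t_0}^{t_1}\rho^2dt\right)^{1/2}}\le C\sqrt\Da .
\]
This is less than $\alpha$ when $\Da\le c_0\alpha^2$ and $c_0$ is a small absolute constant. Thus (H2) holds, and Theorem~\ref{thm:hot} follows from Theorem~\ref{thm:crit}.\hfill$\square$

\section{Conclusions and discussion}

We have proved that a bistable reaction in the sine flow has stable localized states at arbitrarily large P\'eclet number, for every threshold $\alpha<1/2$. Their stability does not weaken as $\Pe$ grows, in either decay rate or radius of attraction. Their profile and mass are given exactly, in the limit, by lamellar models along the unstable manifold.

The analysis also accounts for the special role of the period-6 orbit. Just below the subcritical period-doubling at $T_*$, stretching is arbitrarily weak on the orbit (\ref{orb}), but is of order one further along both branches of its unstable manifold. The reaction is therefore sustained at the center of the filament and extinguished at its ends. The period used in Ref.~\onlinecite{Cox} is within $0.3\%$ of $T_*$, and the orbit found there is the one created in this bifurcation.

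That period lies on the other side of $T_*$, however, where (\ref{orb}) is surrounded by an island. The mean concentration then cannot decay like $\Pe^{-1/2}$, and no positive Damk\"ohler number is small enough to quench the initial state (\ref{ic}), with $Q\ge1/2$, as $\Pe\to\infty$. This does not conflict with the simulations. As a rough guide to the size of the island, the invariant ellipse of $D\cR$ through Cox's orbit has area about $5\times10^{-5}$ on the torus, whereas he found $\langle A\rangle\approx3\times10^{-3}$ at $\Pe=10^5$. Over the simulated range the filament should thus dominate the mass.

Our results have limits. The constants $c_0$ and $T_1$ are not explicit, so Theorem~\ref{thm:hot} makes no claim about Damk\"ohler numbers as large as the simulated values $6$ and $8$. The basin of attraction that we obtain is a neighborhood of the filament, and we have not shown that it contains (\ref{ic}). At $T=1.6$ we have proved survival, but have not determined whether the reaction stays near the island or eventually invades the whole fluid as $\Pe\to\infty$.

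Finally, Theorem~\ref{thm:crit} is not tied to the sine flow. For any hyperbolic periodic orbit, it gives a test for a hotspot at large $\Pe$ that involves only one-dimensional problems, independent of $\Pe$, over a single fundamental domain of the unstable manifold.

\begin{thebibliography}{99}
\bibitem{Tel} T. T\'el, A. de Moura, C. Grebogi, and G. K\'arolyi, Phys. Rep. {\bf 413}, 91 (2005).
\bibitem{Neufeld} Z. Neufeld, P. H. Haynes, and T. T\'el, Chaos {\bf 12}, 426 (2002).
\bibitem{Cox} S. M. Cox, Phys. Rev. E {\bf 74}, 056206 (2006); arXiv:nlin/0608034.
\bibitem{Ranz} W. E. Ranz, AIChE J. {\bf 25}, 41 (1979).
\bibitem{Menon} S. N. Menon and G. A. Gottwald, Phys. Rev. E {\bf 71}, 066201 (2005).
\bibitem{CG} S. M. Cox and G. A. Gottwald, Physica D {\bf 216}, 307 (2006).
\bibitem{MV} P. Meunier and E. Villermaux, J. Fluid Mech. {\bf 662}, 134 (2010).
\bibitem{Bando} A. Bandopadhyay, T. Le Borgne, and Y. M\'eheust, arXiv:1605.08696.
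\bibitem{FKR} A. Fannjiang, A. Kiselev, and L. Ryzhik, Geom. Funct. Anal. {\bf 16}, 40 (2006).
\bibitem{CKRZ} P. Constantin, A. Kiselev, L. Ryzhik, and A. Zlato\v s, Ann. of Math. {\bf 168}, 643 (2008).
\bibitem{NK} T. D. Nevins and D. H. Kelley, Phys. Rev. Lett. {\bf 117}, 164502 (2016).
\bibitem{SM} C. L. Siegel and J. K. Moser, \emph{Lectures on Celestial Mechanics} (Springer, Berlin, 1971), Secs. 32--34.
\bibitem{PdM} J. Palis and W. de Melo, \emph{Geometric Theory of Dynamical Systems} (Springer, New York, 1982), Chap. 2.
\bibitem{Lieb} G. M. Lieberman, \emph{Second Order Parabolic Differential Equations} (World Scientific, Singapore, 1996).
\bibitem{FM} P. C. Fife and J. B. McLeod, Arch. Ration. Mech. Anal. {\bf 65}, 335 (1977).
\end{thebibliography}

\end{document}
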